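# A short proof of the optimality of the ideal right-angled 24-cell

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kolpakov proved that the regular ideal 24-cell is the unique ideal right-angled hyperbolic 4-polytope with the fewest facets, and the unique one of least volume. We give a short proof with no case analysis. The main step is that a facet with $v$ vertices forces at least $3v+5$ facets. This follows by projecting the other facet normals onto that facet.

## 1. Introduction

A convex hyperbolic polytope is *ideal* if it is the convex hull of finitely many points at infinity. It is *right-angled* if all its dihedral angles equal $\pi/2$. We write $f_k$ for the number of $k$-dimensional faces. The regular ideal 24-cell $\mathcal C\subset\mathbb H^4$ is right-angled, and its 24 facets are octahedra.

**Theorem** (Kolpakov [K1]). *Every ideal right-angled polytope $P\subset\mathbb H^4$ satisfies*
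$$f_3(P)\ge 24\qquad\text{and}\qquad \operatorname{Vol}P\ge \frac{4\pi^2}{3}.$$
*In each inequality, equality holds if and only if $P$ is isometric to $\mathcal C$.*

**Previous work.** The hard part is the statement about facets. Fix a facet $F$ with $v$ vertices. Counting $F$ and the facets that touch it gives $f_3(P)\ge 2v+3$ (see [D, Lemma 1] and [K1]). This exceeds 24 only when $v\ge11$. To handle smaller facets, [K1] uses Andreev's theorem, a characterization of antiprisms, a census of small 4-valent polyhedra, and a case analysis of circuits and subgraph embeddings.

I know of no other proof. Kolpakov's recent proof that ideal right-angled polytopes have dimension at most four [K2] quotes the facet theorem from [K1]. He has also found the second smallest volume [K3], using the classification of small facets in [K1]. Guo and Zheng [GZ] proved the compact analogue, for the 120-cell, with computer assistance.

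**What is new.** We replace the whole case analysis by one inequality.

**Proposition.** *If an ideal right-angled polytope $P\subset\mathbb H^4$ has a facet $F$ with $v$ vertices, then $f_3(P)\ge 3v+5$.*

Every facet that is not an octahedron has $v\ge7$, so the Proposition treats all such facets at once. To prove it, we assign to each other facet not adjacent to $F$ a point of $F$, called its *foot*. There is a foot at every vertex of $F$ and inside every 2-face of $F$. Different feet come from different facets, so there are no coincidences to rule out.

The Proposition also shows that every $P\not\cong\mathcal C$ has at least 29 facets, whereas [K1] gives 25.

**Credit.** Lemma 1 is classical [V], and the projection of points in its proof also appears in [K2, K3]. Projecting normals onto a face is a standard device for Coxeter polytopes (see [A]). Counting facets at distance two from a given facet is also the starting point of [GZ]. Section 4 gives a direct proof of a rigidity statement from [K1] (see also [K3]). The volume computation in Section 5 is essentially that of [K1].

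Beyond elementary facts about polytopes and plane graphs, our proof of the Theorem uses only the Gauss–Bonnet formula, and uses it only for the volume.

## 2. Conventions

Let $P\subset\mathbb H^n$ be an ideal right-angled polytope, with $n=3$ or $4$. In the Klein model, $P$ is a Euclidean polytope inscribed in the unit sphere. Faces always include their ideal vertices.

We represent a point $y$ of the closed ball by any positive multiple of $(1,y)$ in the Lorentz space $\mathbb R^{n,1}$. Let $e_F$ be the outward unit normal of a facet $F$. The points of $P$ are then represented by exactly those vectors $x\neq0$ with $\langle x,e_F\rangle\le0$ for all $F$.

Two facets are *adjacent*, written $F\sim G$, if they meet in a face of codimension two. Since $P$ is right-angled, $F\sim G$ implies $\langle e_F,e_G\rangle=0$. We use three standard facts.

**(F1)** Within its hyperplane, a facet is cut out by its neighbours:
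$$F=\{x\neq 0:\ \langle x,e_F\rangle=0,\ \ \langle x,e_A\rangle\le0\text{ for all }A\sim F\}.$$
It is itself an ideal right-angled polytope, and its facet $F\cap A$ has the same normal $e_A$ as $A$.

**(F2)** Send a vertex to $\infty$ in the upper half-space model. The facets through it become vertical walls over the sides of a compact right-angled Euclidean polytope, that is, a rectangle or a rectangular box. So they form $n-1$ pairs of *opposite* facets, and two of them are adjacent exactly when they are not opposite.

**(F3)** For $n=3$, every vertex has degree four by (F2). A polyhedron with $v$ vertices therefore has $2v$ edges and, by Euler's formula, $v+2$ faces. Counting sides of faces gives $3(v+2)\le4v$. Hence $v\ge6$, with equality exactly when all faces are triangles.

## 3. Counting facets by their feet

Let
$$\pi_F(x)=x-\langle x,e_F\rangle e_F$$
be the orthogonal projection onto $e_F^\perp$. Because $P$ is right-angled,
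$$\langle \pi_F(x),e_A\rangle=\langle x,e_A\rangle\qquad\text{for all }A\sim F.\tag{1}$$

**Lemma 1.** *Distinct facets $F,G$ satisfy $\langle e_F,e_G\rangle\le0$, with equality if and only if $F\sim G$.*

*Proof.* Take $x$ in the relative interior of $G$. Then $y=\pi_F(x)$ equals $x+te_F$ with $t>0$. By (1) and (F1), $y\in F\subset P$. Thus
$$0\ge\langle y,e_G\rangle=t\langle e_F,e_G\rangle .$$
If equality holds, then $y$ lies on both $F$ and $G$. It lies on no third facet $H$, because the inequality just proved gives $\langle y,e_H\rangle\le\langle x,e_H\rangle<0$. So $F\cap G$ has codimension two. The converse is the right-angle condition. ∎

If $G\ne F$ and $G\not\sim F$, we call $\pi_F(e_G)$ the **foot of $G$ on $F$**. Geometrically, it is the foot of the common perpendicular of the two hyperplanes, or their common ideal point. We need only the formula.

**Lemma 2.** *The foot of $G$ on $F$ is a point of $F$. A facet $A\sim F$ contains it if and only if $A\sim G$. If $G$ is opposite to $F$ at a vertex $w$, then the foot is $w$.*

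*Proof.* The foot is nonzero because $e_G\ne\pm e_F$. For $A\sim F$, equation (1) and Lemma 1 give
$$\langle\pi_F(e_G),e_A\rangle=\langle e_G,e_A\rangle\le0,$$
with equality exactly when $A\sim G$. Together with (F1), this proves the first two claims.

Suppose $G$ is opposite to $F$ at $w$. By (F2), every neighbour of $F$ through $w$ is adjacent to $G$. So the foot lies on every facet of $F$ through $w$, and therefore equals $w$. ∎

**Lemma 3.** *Let $K$ be a face of an ideal right-angled polyhedron in $\mathbb H^3$. Then there is a face $M$ whose foot on $K$ lies in the relative interior of $K$.*

*Proof.* All vertices have even degree, so the faces can be coloured black and white with adjacent faces coloured differently. Say $K$ is black. Choose a face $L\sim K$ and a vertex $w$ of $L$ not on $K$. Let $M$ be the face opposite to $L$ at $w$. Both $L$ and $M$ are white.

The foot of $M$ on $L$ is $w\notin K$, so $K\not\sim M$ by Lemma 2. Hence $M$ has a foot on $K$. Since $K$ and $M$ have different colours, no face is adjacent to both. By Lemma 2 again, the foot lies on no edge of $K$. ∎

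**Proof of the Proposition.** By Lemma 2, each of the $v$ vertices of $F$ is the foot of a facet of $P$.

Now let $K=F\cap A$ be one of the $v+2$ two-dimensional faces of $F$. Apply Lemma 3 to the face $K$ of the polyhedron $A$, and write the resulting face as $M=G\cap A$, where $G\sim A$. By (F1), the normals of $K$ and $M$ in $A$ are $e_F$ and $e_G$. Lemma 1 for $A$ gives $\langle e_F,e_G\rangle<0$, so $G\neq F$ and $G\not\sim F$. The foot of $G$ on $F$ and the foot of $M$ on $K$ are the same vector $\pi_F(e_G)$. Hence the relative interior of $K$ contains the foot of a facet of $P$.

We have found $v+(v+2)$ distinct feet on $F$. They come from distinct facets, none equal or adjacent to $F$. Adding $F$ and its $v+2$ neighbours gives
$$f_3(P)\ge v+(v+2)+1+(v+2)=3v+5.\qquad∎$$

## 4. Octahedral facets

**Lemma 4.** *If every facet of an ideal right-angled polytope $P\subset\mathbb H^4$ has six vertices, then $P$ is isometric to $\mathcal C$.*

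*Proof.* By (F3), all 2-faces are triangles.

*Step 1. An ideal right-angled polyhedron in $\mathbb H^3$ with six vertices is determined by one face and the side of that face on which it lies.*

In the upper half-space model, let the face have vertices $\infty,p,q$. The edges from $\infty$ end at the corners of a rectangle $pqrs$. Let $z$ be the sixth vertex.

The vertical faces are triangles, so consecutive corners are joined by edges. The second face along such an edge is orthogonal to the vertical one. Its third vertex therefore lies on the circle having that side of the rectangle as a diameter. This circle contains no further corner, so the third vertex is $z$.

Thus all four circles pass through $z$. Let the side lengths be $a$ and $b$. The two circles of diameter $a$ meet only if $b\le a$, and the other two meet only if $a\le b$. So $pqrs$ is the square on the prescribed side of $pq$, and $z$ is its centre.

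*Step 2. Propagation.*

Say that $P$ and $\mathcal C$ *agree at* $K$ if $K$ is a 2-face of both, and the same two half-spaces bound them along $K$. All ideal triangles are congruent and all dihedral angles are right. So after moving $P$ by an isometry, we may assume that they agree at some $K$.

Whenever they agree at $K$, Step 1 shows that each facet $F$ of $P$ through $K$ is also a facet of $\mathcal C$. They then agree at every 2-face $K'$ of $F$. Indeed, the second half-space along $K'$ is the one that contains $F$ and is bounded by the hyperplane through $K'$ orthogonal to $F$.

The adjacency graph of the facets of a polytope is connected. Hence $P$ and $\mathcal C$ have the same facets, and $P=\mathcal C$. ∎

## 5. Proof of the Theorem

Every facet of $P$ has at least six vertices, by (F3). If $P\not\cong\mathcal C$, then some facet has at least seven, by Lemma 4.

**Facets.** If $P\not\cong\mathcal C$, the Proposition gives
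$$f_3(P)\ge3\cdot7+5=26>24=f_3(\mathcal C).$$

**Volume.** The Gauss–Bonnet formula states that a complete hyperbolic 4-manifold $X$ of finite volume has $\operatorname{Vol}X=\frac{4\pi^2}{3}\chi(X)$; see [KZ].

Put $N=f_3$. Map the reflection group of $P$ onto $(\mathbb Z/2)^N$ by sending the facet reflections to a basis. Point stabilizers inject, so the kernel acts freely on $\mathbb H^4$. The quotient manifold $X$ is tiled by $2^N$ copies of $P$, and each face of $P$ of codimension $j\le3$ gives $2^{N-j}$ open cells of $X$.

The alternating count of these cells is the compactly supported Euler characteristic of $X$, which equals $\chi(X)$ by Poincaré duality. Therefore
$$\operatorname{Vol}P=\frac{4\pi^2}{3}\Big(1-\frac{f_3}{2}+\frac{f_2}{4}-\frac{f_1}{8}\Big).$$

By (F2), each vertex lies on eight edges and six facets. So $f_1=4f_0$ and $\sum_F f_0(F)=6f_0$, where $F$ runs over the facets. Euler's relation $f_0-f_1+f_2-f_3=0$ gives $f_2=3f_0+f_3$. Substituting,
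$$\operatorname{Vol}P=\frac{\pi^2}{3}\,(4+f_0-f_3)=\frac{4\pi^2}{3}+\frac{\pi^2}{18}\sum_F\big(f_0(F)-6\big).$$
The last sum is zero for $\mathcal C$ and positive for every $P\not\cong\mathcal C$. ∎

## 6. Two consequences

**Corollary 1.** *If an ideal right-angled polytope $P\subset\mathbb H^4$ has a $k$-gonal 2-face, then $f_3(P)\ge6k+5$. In particular, $f_3(P)\ge29$ unless $P\cong\mathcal C$.*

*Proof.* Let $K$ be a $k$-gonal face of a facet $F$ with $v$ vertices. Lemmas 2 and 3, applied to the polyhedron $F$, give $k+1$ distinct feet on $K$. Adding $K$ and its $k$ neighbours, $F$ has at least $2k+2$ faces, a bound also proved in [K1]. So $v\ge2k$ by (F3), and the Proposition gives $f_3(P)\ge 6k+5$.

If $P\not\cong\mathcal C$, then Lemma 4 and (F3) provide a 2-face with $k\ge4$. ∎

I do not claim that 29 is sharp. The double of $\mathcal C$ across a facet has 38 facets.

The dimension bound of [K1] follows from the Theorem by the argument given there.

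**Corollary 2** [K1]. *There is no ideal right-angled polytope in $\mathbb H^n$ for $n\ge7$.*

*Proof.* Faces inherit both properties, so we may take $n=7$. The vertex figures are boxes, so every edge lies in exactly six facets. For such a 7-polytope, the Nikulin–Khovanskii inequality [Kh, Theorem 10] states that the average number of facets of a 4-face is less than
$$\binom43\,\frac{\binom33+\binom43}{\binom34+\binom44}=20.$$
By the Theorem, every 4-face has at least 24 facets, a contradiction. ∎

The sharp bound $n\le4$ is deduced in [K2] from the Theorem and Musin's kissing number theorem. With the proof above, that result also no longer depends on the case analysis of [K1].
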